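\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\T}{\mathcal T}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}

\title{Density estimation for intermittent maps\\ observed with noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We observe one orbit of an unknown map of the unit interval with a neutral fixed point. Each iterate is blurred by an independent error with known distribution, for instance Gaussian with arbitrary variance. We prove that the invariant density and the map can be estimated at a polynomial rate, although Gaussian deconvolution has logarithmic rates for independent data. The result is uniform over a nonparametric class containing the Liverani--Saussol--Vaienti maps, and covers the whole long-range dependent regime. The main tool is a stability inequality, obtained by a random thinning of the itinerary, which uses windows of polynomial length at a polynomial cost in variance. As an application, we estimate the Lyapunov exponent and the intermittency exponent.
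\end{abstract}

\section{Introduction}

For $\gamma\in(0,1)$, the map of Liverani, Saussol and Vaienti \cite{LSV} is
\begin{equation}\label{LSV}
T_\gamma(x)=x(1+2^\gamma x^\gamma)\ \text{ on }[0,1/2),\qquad T_\gamma(x)=2x-1\ \text{ on }[1/2,1].
\end{equation}
Its iterates are not strongly mixing, and they are long-range dependent when $\gamma>1/2$. As an application of their results on $\beta$-dependent sequences, Dedecker and Merlev\`ede \cite{DM} showed that Histograms estimate the invariant density of $T_\gamma$ at a polynomial rate in ${\mathbb L}^1$, for every $\gamma\in(0,1)$. Like the earlier results on expanding maps in \cite{BG,MD}, this requires the exact iterates. Here the data are
\begin{equation}\label{model}
Y_i=X_i+\xi_i,\qquad X_i=T^i(X_0),\qquad 1\le i\le n,
\end{equation}
where $T$ is unknown and the errors $\xi_i$ are iid. We pursue three aims.

\begin{enumerate}
\item The first is to keep a polynomial rate whatever the size of the noise. Two approaches suggest themselves. One may treat \eqref{model} as a deconvolution problem for the marginal law; see Blanke, Bosq and Gu\'egan \cite{BBG} for rates in noisy dynamical systems. But with Gaussian errors and finite smoothness, the optimal rates of deconvolution for independent data are only powers of $\log n$ (see \cite{CH,Fan}, and \cite{DMi} for Wasserstein distances). One may also try to remove the noise first. Lalley \cite{La} and Lalley and Nobel \cite{LN} proved that this can be done for small bounded errors, and that for many chaotic systems it is impossible with Gaussian errors. It is asked in \cite{LN} whether estimation remains possible when denoising is not. For parametric families, consistency of maximum likelihood is proved in \cite{MMNP}; see also the survey \cite{MMP}. Theorem \ref{main} gives a polynomial rate for every known error distribution with finite moments.

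\item The second is to do so without uniform expansion and without a parametric model. Both branches of $T$ are unknown functions, the order of the tangency at the neutral point is unknown, and every $\gamma<1$ is allowed. To our knowledge, no polynomial rate was available for such a class under Gaussian noise.

\item The third is to recover the dynamics along with the density. We estimate $T$ in the uniform norm, and then its Lyapunov exponent and the exponent which governs its long memory.
\end{enumerate}

The difficulty comes from the neutral point, and can be described as follows. A Lipschitz function of $X_0$ can be expanded in products of one fixed polynomial evaluated at the pairs $(X_i,X_{i+1})$. A product of $k$ factors has an unbiased estimator based on the $Y_i$'s, but its variance is exponential in $k$, so that $k$ has to be of order $\log n$. Near the neutral point, however, $k$ symbols of the itinerary locate $X_0$ only within $k^{-1/\gamma}$, and we are back to a logarithmic rate. We get around this by a thinning: a visit to $[1/2,1]$ which occurs $g$ steps after the last recorded one is recorded with probability of order $g^{-1/2}$. The variance attached to a stretch of length $g$ is then polynomial in $g$. Undoing the thinning multiplies the bias by $\sqrt g$, and this loss turns out to be integrable for every $\gamma<1$.

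Several ingredients are borrowed. Estimating moments without bias and projecting them on the feasible ones is a known method for mixtures \cite{Li,WY}. Inverting a noisy channel coordinate by coordinate is standard in population recovery \cite{DRWY,MS}. The inducing and coupling arguments of Section \ref{maps} are classical \cite{Th,Yo,KKM}; we include them because we need uniform constants.

\section{A stability inequality for intermittent maps}\label{tool}

Fix $\gamma\in(0,1)$ and $\kappa\in(0,1/4)$, and let $a=1/\gamma$. We write $A\ll B$ if $A\le CB$ for a constant $C$ depending only on $(\gamma,\kappa)$ and, when the errors are involved, on their distribution.

\begin{Definition}\label{class}
The class $\T=\T(\gamma,\kappa)$ consists of the maps $T$ of $[0,1]$ equal to $\psi_0^{-1}$ on $[0,1/2)$ and to $\psi_1^{-1}$ on $[1/2,1]$, where $\psi_0$ and $\psi_1$ are increasing $C^1$ bijections from $[0,1]$ onto $[0,1/2]$ and $[1/2,1]$, of class $C^2$ on $(0,1]$, such that
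$$
\kappa\le\psi_0'(y)\le1-\kappa y^\gamma,\qquad \kappa\le\psi_1'(y)\le1-\kappa,\qquad
|\psi_0''(y)|\le\frac{y^{\kappa-1}}{\kappa},\qquad|\psi_1''(y)|\le\frac1\kappa .
$$
\end{Definition}

Each $T\in\T$ has a unique absolutely continuous invariant probability $\mu_T$, with density $h_T$ (see Section \ref{maps}). Under $\E_T$, the variable $X_0$ has law $\mu_T$, and $X=(X_i)_{i\geq0}$ is its orbit. The itinerary is $\omega_i={\bf 1}_{X_i\ge1/2}$, and a time $i$ with $\omega_i=1$ is called a \emph{burst}.

We now build a finite family of polynomials whose expectations almost determine $T$. It depends on parameters $\eta\in(0,1/4]$, $\ell\ge1$ and $\varepsilon,\beta\in(0,1]$, to be chosen in terms of $(\gamma,\kappa)$.

For every $T\in\T$ and $b\in\{0,1\}$, the curve $\{(\psi_b(y),y)\}$ lies in $R_b$, where
$$
R_0=\{(x,y)\in[0,1]^2:x\le1/2-\kappa(1-y)\},\qquad R_1=\{(x,y)\in[0,1]^2:x\ge1/2+\kappa y\}.
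$$
These sets are convex, compact and disjoint. We fix a polynomial $u$ with $0\le u\le1$ on $[0,1]^2$ and
\begin{equation}\label{u}
u\le\eta x^2\ \text{ on }R_0,\qquad u\ge1-\eta\ \text{ on }R_1,\qquad|\partial_xu|+|\partial_yu|\le\eta\ \text{ on }R_0\cup R_1 .
\end{equation}
To get one, take a smooth $\chi$ with values in $[0,1]$, equal to $b$ near $R_b$, and let $u=(1-\eta/2)x^2w^2$, where $w$ is a polynomial close enough to $\chi/x$ in $C^1$. For a sequence $x=(x_i)_{i\ge0}$, let $u_i(x)=u(x_i,x_{i+1})$ and ${\bf u}(x)=(u_i(x))_{i\ge0}$.

\begin{Definition}[Marking]\label{marking}
Let $v\in[0,1]^{\mathbb N}$. The sites $0,1,2,\ldots$ are examined in turn. The age of the site $i$ is $i-t$, where $t$ is the last marked site before $i$ (and $t=-1$ if there is none). If the age of $i$ is $g$, then $i$ is marked with conditional probability $\lambda_gv_i$, where
$$
\lambda_g=\min\big(1,\sqrt{\ell/g}\big).
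$$
Let $g_1,g_2,\ldots$ be the ages of the successive marked sites. Given $Q\ge2$, the procedure is stopped as follows. If none of the first $k_0=\lceil Q^{\varepsilon/2}\rceil$ sites is marked, we stop after these sites. Otherwise, $m\ge1$ being the current number of marks, we stop just before the first site whose age $g$ satisfies $(2g_2)\cdots(2g_m)(2g)>Q$.
\end{Definition}

Let $\mathcal S_Q$ be the collection of the possible sets $S$ of marks. The set $S$ determines the number $\zeta$ of examined sites and the age $g(i)$ of each of them. Its probability is
$$
B_S(v)=\prod_{i\in S}\lambda_{g(i)}v_i\prod_{i<\zeta,\ i\notin S}(1-\lambda_{g(i)}v_i),\qquad\text{and}\qquad\sum_{S\in\mathcal S_Q}B_S(v)=1 .
$$
We shall use the bounds
\begin{equation}\label{count}
\zeta\le2Q,\qquad\prod_{j\le|S|}(2g_j)\le2Q^2,\qquad|S|+\sum_{i<\zeta}\lambda_{g(i)}^2\ll\ell\log Q,\qquad|\mathcal S_Q|\le3Q^3 .
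\end{equation}
The first two hold because $k_0\le Q$, and because a sum of numbers at least equal to $2$ does not exceed their product. The third follows from $\sum_{i\le g}\lambda_i^2\le\ell(1+\log g)$. For the last, the number of finite sequences $(g_j)$ with $\prod(2g_j)\le Q$ is at most $Q^2\sum_{m\ge0}(\sum_g(2g)^{-2})^m\le2Q^2$.

Let $Q_1=\max(2,Q^\beta)$, and let $\F_Q$ be the family of the polynomials
$$
F(x)=x_0^j\,B_S({\bf u}(x))\,B_{S'}({\bf u}(x)),\qquad j\in\{0,1,2\},\quad S\in\mathcal S_{Q_1},\quad S'\in\mathcal S_Q .
$$
They involve only $x_0,\ldots,x_{[2Q]}$, and have degree at most $D=4\deg u+2$ in each variable. Set
$$
d_Q(T,\tilde T)=\sum_{F\in\F_Q}\big|\E_TF(X)-\E_{\tilde T}F(X)\big| .
$$
In the next statement, $W_1$ is the Wasserstein distance of order $1$.

\begin{Proposition}\label{stab}
One can choose $\eta,\ell,\varepsilon,\beta$ and $c>0$, depending only on $(\gamma,\kappa)$, in such a way that, for all $T,\tilde T\in\T$ and all $Q\ge2$,
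$$
\|T-\tilde T\|_\infty+W_1(\mu_T,\mu_{\tilde T})\ll\big(Q^{-c}+Q^8d_Q(T,\tilde T)\big)^{1/3}.
$$
\end{Proposition}

The proof is given in Section \ref{proofstab}. In Sections \ref{risk}, \ref{appli} and \ref{proofs}, the parameters are those of Proposition \ref{stab}.

\section{${\mathbb L}^1$-integrated risk of a minimum distance estimator}\label{risk}

We observe \eqref{model}, where $T\in\T$ and $X_0$ has law $\mu_T$. The $\xi_i$'s are iid, independent of $X_0$, and have a known distribution with a finite moment of order $2D$.

On polynomials of degree at most $D$ in each variable, the map $F\mapsto\E F(\cdot+\xi)$ is triangular with unit diagonal. Let $F\mapsto\hat F$ be its inverse, so that $\E\hat F(x+\xi)=F(x)$. With $k=[2Q]<n$, let
$$
\hat m_F=\frac1{n-k}\sum_{i=1}^{n-k}\hat F(Y_i,\ldots,Y_{i+k}),\qquad F\in\F_Q .
$$
We define $\hat T_n$ as an element of $\T$ which minimizes
$$
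\tilde T\mapsto\sum_{F\in\F_Q}|\hat m_F-\E_{\tilde T}F(X)|
$$
up to $1/n$, and we set $\hat h_n=h_{\hat T_n}$. A measurable choice is obtained by searching in a countable subset of $\T$ whose vectors of expectations are dense among those of $\T$.

\begin{Theorem}\label{main}
There exist $\varrho>0$ and $\nu>0$, depending only on $(\gamma,\kappa)$ and on the distribution of the errors, such that, for $Q=n^\varrho$ and $n$ large enough,
$$
\sup_{T\in\T}\E_T\left(\int_0^1|\hat h_n(x)-h_T(x)|\,dx+\|\hat T_n-T\|_\infty\right)\ll n^{-\nu}.
$$
\end{Theorem}

\begin{Remark}
The errors need not be small, centered or absolutely continuous, and nothing is assumed on their characteristic function. Stationarity is not essential: since $h_T$ is bounded from below, the same bound holds, up to a constant, if $X_0$ has any bounded density.
\end{Remark}

The minimax risk does not decrease faster than a power of $n$, as the following bound shows.

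\begin{Proposition}\label{lower}
Let $2\kappa\le\min(\gamma,1/8)$ and assume that $\xi_1$ has law $\mathcal N(0,\sigma^2)$, $\sigma>0$. Then any estimator $h_n^*$ satisfies
$$
n^{-1/4}\ll\sup_{T\in\T}\E_T\int_0^1|h_n^*(x)-h_T(x)|\,dx .
$$
\end{Proposition}

\begin{Remark}
The exponent $\nu$ given by the proof is small, and we do not determine the optimal one. Nor do we address the computation of $\hat T_n$.
\end{Remark}

\section{Application to the exponents of an intermittent map}\label{appli}

Consider the map $T_\alpha$ of \eqref{LSV}, with $0<\alpha\le\gamma$. If $x<1/2$ and $y=T_\alpha(x)$, then $y/2\le x\le y$. Hence $1+y^\gamma\le T_\alpha'(x)\le3$ and $|\psi_0''(y)|\le8y^{\alpha-1}$. It follows that $T_\alpha\in\T(\gamma,\kappa)$ as soon as $\kappa\le\min(\alpha,1/8)$. Theorem \ref{main} thus applies to all the maps \eqref{LSV}, and to their perturbations within the bounds of Definition \ref{class}.

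Let $\Lambda(T)=\int\log T'\,d\mu_T$ be the Lyapunov exponent of $T$. With $t=n^{-\nu/4}$, let $\hat\alpha_n$ be the projection on $[0,1]$ of
$$
\log_2\frac{\hat T_n(2t)-2t}{\hat T_n(t)-t}-1 .
$$

\begin{Corollary}\label{cor}
Under the assumptions of Theorem \ref{main}, the following bounds hold uniformly in $T\in\T$.
\begin{enumerate}
\item $\E_T|\Lambda(\hat T_n)-\Lambda(T)|\ll n^{-\kappa\nu/2}$.
\item If $T(x)=x+Ax^{1+\alpha}(1+R(x))$ on $[0,1/2)$, with $A>0$, $\alpha\in[0,\gamma]$ and $|R(x)|\le x^\kappa/\kappa$, then $\E_T|\hat\alpha_n-\alpha|\ll n^{-\kappa\nu/4}$.
\end{enumerate}
\end{Corollary}

In particular, short-range dependence ($\alpha<1/2$) can be told from long-range dependence ($\alpha>1/2$) with a number of noisy observations that is polynomial in $|\alpha-1/2|^{-1}$.

\section{Estimates for the maps of the class}\label{maps}

Fix $T\in\T$. Let $L_br=(r\circ\psi_b)\psi_b'$ and $L=L_0+L_1$. If $X_0$ has density $r$, then $L_{w_{k-1}}\cdots L_{w_0}r$ is the density of $X_k$ on the event $\{\omega_i=w_i,\ i<k\}$. Put
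$$
c_0=\gamma\kappa/4,\qquad y_g=\psi_0^g(1),\qquad\varphi_g=\psi_0^{g-1}\circ\psi_1,\qquad J_g=\varphi_g([0,1])=[y_g,y_{g-1}] .
$$
For $D_0>1$, let $\C$ be the cone of the positive functions on $[0,1]$ whose logarithm is $D_0$-Lipschitz. It is stable by convergent sums, and $\|r\|_\infty\le e^{D_0}\int r$ for $r\in\C$.

\begin{Lemma}\label{basic}
For a suitable $D_0$ depending only on $(\gamma,\kappa)$, the following holds.
\begin{enumerate}
\item $\psi_0(y)^{-\gamma}\ge y^{-\gamma}+2c_0$ and $y_g\ll(g+1)^{-a}$. Any composition of $m$ inverse branches has an image of length $\ll m^{-a/2}$.
\item $\sum_{j\ge0}(\psi_0^j)'(x)\ll x^{-\gamma}$ and $\sum_{j\ge0}(j+1)(\psi_0^j)'(x)\ll x^{-2}$.
\item Each $L_1L_0^{g-1}$ maps $\C$ into $\C$. There is a probability density $\rho\in\C$ such that $\|\sum_{i<N}L^i(r-\rho)\|_1\ll1$ for all $N$ and all probability densities $r\in\C$.
\item $T$ has an invariant probability density $h$, locally Lipschitz on $(0,1]$, such that $1\ll h(x)\ll x^{-\gamma}$, $|h'(x)|\ll x^{-3}$, and $L_1L_0^{g-1}h\in\C$ for all $g\ge1$.
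\end{enumerate}
\end{Lemma}

\begin{proof}
1. We have $\psi_0(y)\le y-\kappa y^{1+\gamma}/2$, which gives the first two claims. A word of length $m$ contains either at least $\sqrt m$ ones, or a run of at least $\sqrt m/2-1$ zeros. Since $\psi_0'\le1$ and $\psi_1'\le1-\kappa$, the third claim follows.

2. Start from
$$
(\log\varphi_g')'=\frac{\psi_1''}{\psi_1'}+\sum_{j=1}^{g-1}\Big(\frac{\psi_0''}{\psi_0'}\circ\varphi_j\Big)\varphi_j' .
$$
The $J_j$'s have disjoint interiors and $x^{\kappa-1}$ is integrable. So the oscillation of $\log\varphi_g'$ is bounded, and $|J_g|\ll\varphi_g'\ll|J_g|$. As $y_j\ge\kappa y_{j-1}$, the $j$th term of the sum is then $\ll\int_{J_j}x^{\kappa-1}dx$. Hence $|(\log\varphi_g')'|\le C_*$ for some $C_*=C_*(\gamma,\kappa)$.

For $x\in J_m$, we get $(\psi_0^j)'(x)\ll|J_{m+j}|/|J_m|$, while $|J_m|\ge\kappa y_{m-1}^{1+\gamma}/2$. Item 2 follows, because $\sum_{j\ge0}|J_{m+j}|=y_{m-1}$ and $\sum_gg|J_g|=\sum_{g\ge0}y_g\ll1$.

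3. Take $D_0=(C_*+1)/\kappa$. If $r\in\C$, the logarithm of $L_1L_0^{g-1}r=(r\circ\varphi_g)\varphi_g'$ is $(D_0-1)$-Lipschitz. The same is then true for $\mathcal Lr$, where $\mathcal L=\sum_gL_1L_0^{g-1}$ preserves integrals. If $\int r=1$ and $s=e^{-D_0}/D_0$, it follows that $\mathcal Lr=s+(1-s)r_1$, with $r_1$ a probability density in $\C$. By iteration, $\mathcal L$ has a fixed probability density $\rho\in\C$, and $\|\mathcal L^j(r-\rho)\|_\infty\le e^{D_0}(1-s)^j$.

Let $v=\sum_{j\ge0}\mathcal L^j(r-\rho)$ and $w=\sum_{j\ge0}L_0^jv$. Then $\|w\|_1\le\|v\|_\infty\sum_jy_j\ll1$, and $w-Lw=v-\mathcal Lv=r-\rho$. The sum in Item 3 therefore equals $w-L^Nw$.

4. Let $h=Z^{-1}\sum_{j\ge0}L_0^j\rho$, where $1\le Z\ll1$ is the normalizing constant. Then $Lh=h$, and the bounds on $h$ follow from Item 2. The series converges uniformly on each $J_m$, so $h$ is continuous on $(0,1]$. Finally,
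$$
(h\circ\varphi_g)\varphi_g'=L_1L_0^{g-1}h=Z^{-1}\sum_{j\ge g}L_1L_0^{j-1}\rho\in\C ,
$$
which gives $|h'|\ll h/|J_g|\ll x^{-3}$ on $J_g$.
\end{proof}

We set $h_T=h$. Two consequences will be used repeatedly. First, if the density of $X_0$ is $h$ or belongs to $\C$, then, given the itinerary up to a burst at time $t$, the density of $X_{t+1}$ belongs to $\C$. Second, under $\mu_T$, the probability that $m$ given consecutive times contain no burst is $\mu_T([0,y_m))\ll m^{1-a}$.

\begin{Lemma}\label{bursts}
Let $p=(1+a)/2$, let $0<\lambda\le1$, and let $N_g$ be the number of bursts in $\{0,\ldots,g-1\}$. If the density of $X_0$ belongs to $\C$, then $\E(1-\lambda/2)^{N_g}\ll(\lambda g)^{-p}$. If it is $h$, then $\E(1-\lambda/2)^{N_g}\ll(\lambda g)^{-p}+g^{1-a}$.
\end{Lemma}

\begin{proof}
In the first case, let $s_m-1$ be the time of the $m$th burst, and $s_0=0$. We have $\p(s_{m+1}-s_m>k)\le e^{D_0}y_k$. Since $1<p<a$, this gives $\|s_m\|_p\ll m$. If $M$ is an independent geometric variable with parameter $\lambda/2$, the expectation to be bounded is $\p(s_M>g)\ll g^{-p}\E M^p\ll(\lambda g)^{-p}$. In the second case, apply this bound after the first burst, on the event that it occurs before time $g/2$.
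\end{proof}

\begin{Lemma}\label{average}
Let $G:[0,1]^{k+1}\to[-1,1]$ be $A$-Lipschitz for the maximum norm, and let $b_0=\min(1,a-1)/4$. Under $\mu_T$,
$$
\Big\|\frac1N\sum_{i=0}^{N-1}G(X_i,\ldots,X_{i+k})-\E_TG(X_0,\ldots,X_k)\Big\|_2\ll(A+k+1)N^{-b_0}.
$$
\end{Lemma}

\begin{proof}
Let $m=\lceil\sqrt N\rceil$. By Item 1 of Lemma \ref{basic}, up to a uniform error $\ll Am^{-a/2}$, we may replace $G(X_0,\ldots,X_k)$ by a function $\tilde G(X_0)$ which is bounded by $1$ and depends only on $\omega_0,\ldots,\omega_{k+m}$. Let $t$ be the first burst at or after time $k+m$, and let $N'\le N$. By Item 3 of Lemma \ref{basic},
$$
\Big|\E\Big(\sum_{j<N'}\tilde G(X_j)\,\Big|\,\omega_0,\ldots,\omega_t\Big)-\sum_{j<N'}\int\tilde G\,L^j\rho\Big|\ll\min(t+1,N).
$$
The covariance of $\tilde G(X_0)$ and $\sum_{j<N'}\tilde G(X_j)$ is therefore $\ll k+m+Nm^{1-a}$ in absolute value. By stationarity, the variance of $N^{-1}\sum_{j<N}\tilde G(X_j)$ is $\ll(k+m)/N+m^{1-a}$.
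\end{proof}

Lemma \ref{average} shows in particular that $\mu_T$ is ergodic. Being equivalent to the Lebesgue measure, it is the only absolutely continuous invariant probability.

\section{Proof of the results of Sections \ref{risk} and \ref{appli}}\label{proofs}

\subsection{Proof of Theorem \ref{main}}

We first control the effect of the errors.

\begin{Lemma}\label{noise}
There is a constant $C_1$, depending only on $(\gamma,\kappa)$ and on the distribution of the errors, such that $\E\hat F(x+\xi)^2\le Q^{C_1}$ for all $F\in\F_Q$ and all $x$ with coordinates in $[0,1]$.
\end{Lemma}

\begin{proof}
Let $H_j$ be the image of $t\mapsto t^j$ by $F\mapsto\hat F$. Then $H_0=1$ and $\E H_j(\xi_1)=0$ for $1\le j\le D$. Write $F(x+t)=\sum_{\bf j}c_{\bf j}t^{\bf j}$, the sum being over multi-indices. Since $F\mapsto\hat F$ commutes with translations,
$$
\hat F(x+\xi)=\sum_{\bf j}c_{\bf j}\prod_iH_{j_i}(\xi_i).
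$$
Terms whose multi-indices have different supports are orthogonal, and at most $D^{|I|}$ multi-indices have a given support $I$. With $R^2=D\max_{0\le j\le D}\E H_j(\xi_1)^2\geq1$, we obtain
$$
\E\hat F(x+\xi)^2\le\sum_{\bf j}R^{2|{\bf j}|}c_{\bf j}^2=\E|F(x+Rz)|^2,
$$
where the $z_i$'s are independent and uniform on the complex unit circle.

Split each of $B_S$ and $B_{S'}$ into the product over even sites and the product over odd sites. Each of these four products, evaluated at $x+Rz$, has independent factors. By H\"older's inequality, it suffices to bound their eighth moments. The factor $x_0^j$ and the factors of the marked sites are $\ll1$. For an unmarked site, $w=u_i(x+Rz)-u_i(x)$ is bounded and centered, and $0\le1-\lambda u_i(x)\le1$ for $\lambda\in[0,1]$. Expanding in powers of $\lambda w$ and $\lambda\bar w$, we get
$$
\E|1-\lambda u_i(x)-\lambda w|^8\le1+C\lambda^2 .
$$
Each eighth moment is thus at most $C^{|S|}\exp(C\sum_{i<\zeta}\lambda_{g(i)}^2)$, or the same quantity for $S'$. We conclude by \eqref{count}.
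\end{proof}

Assume that $2\le Q\le n/4$. Given $X$, the terms of $\hat m_F$ have expectations $F(X_i,\ldots,X_{i+k})$, and are independent as soon as their indices differ by more than $k$. Moreover, on the unit cube, $F$ takes its values in $[0,1]$ and has a Lipschitz constant $\ll Q$. By Lemmas \ref{noise} and \ref{average},
$$
\E_T|\hat m_F-\E_TF(X)|\ll(Q^{C_1+1}/n)^{1/2}+Qn^{-b_0}.
$$
By definition of $\hat T_n$, we have $d_Q(T,\hat T_n)\le2\sum_F|\hat m_F-\E_TF(X)|+1/n$. Since $|\F_Q|\ll Q^6$, it follows that $\E_Td_Q(T,\hat T_n)\ll Q^{C_1+7}n^{-b_0}$. Take $\varrho=b_0/(C_1+15+c)$. Proposition \ref{stab} and Jensen's inequality give
\begin{equation}\label{weak}
\E_T\big(\|\hat T_n-T\|_\infty+W_1(\mu_{\hat T_n},\mu_T)\big)\ll n^{-\varrho c/3}.
\end{equation}

It remains to pass from $W_1$ to ${\mathbb L}^1$. Extend the densities by $0$, and let $K_t$ be the uniform density on $[-t,t]$, with $t\le1$. By Item 4 of Lemma \ref{basic}, treating separately the points smaller and larger than $2t^{1/3}$, we have $\|K_t*h_T-h_T\|_1\ll t^{(1-\gamma)/3}$. Since $W_1$ is the ${\mathbb L}^1$ distance between distribution functions, we also have $\|K_t*(h_T-h_{\tilde T})\|_1\le W_1(\mu_T,\mu_{\tilde T})/t$. Taking $t=W_1(\mu_T,\mu_{\tilde T})^{1/2}$ yields
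$$
\|h_T-h_{\tilde T}\|_1\ll W_1(\mu_T,\mu_{\tilde T})^{(1-\gamma)/6}.
$$
Together with \eqref{weak}, this proves the theorem with $\nu=\varrho c(1-\gamma)/18$. \qed

\subsection{Proof of Proposition \ref{lower}}

Let $\chi$ be a smooth $1$-periodic function with values in $[0,1]$, which takes the value $1$ and vanishes near the integers. Let $t=1/(8\lceil n^{1/4}\rceil)$ and
$$
H(x)=x+st^2\chi(x/t){\bf 1}_{[1/8,1/4]}(x).
$$
The $C^2$ distance from $H$ to the identity is $O(s)$, uniformly in $n$. Let $T=T_\gamma$, which belongs to $\T(\gamma,2\kappa)$, and $\tilde T=H\circ T\circ H^{-1}$. The inverse branches of $T$ and $\tilde T$ agree on $[0,1/8]$. Hence $\tilde T\in\T(\gamma,\kappa)$ if $s>0$ is small enough, independently of $n$.

If $(X_i)$ is a stationary orbit of $T$, then $(H(X_i))$ is a stationary orbit of $\tilde T$. Conditioning on $X_0$, we see that the two laws of $(Y_1,\ldots,Y_n)$ differ on any event by at most $\sqrt n\,st^2/\sigma$. This is at most $1/2$ if $s\le\sigma$.

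On the other hand, $H$ preserves each of the $1/(8t)$ intervals $I=[jt,(j+1)t]$ contained in $[1/8,1/4]$. If $x\in I$ and $\chi(x/t)=1$, the masses given to $[jt,H(x)]$ by $\mu_T$ and $\mu_{\tilde T}$ differ by $\mu_T([x,x+st^2])$. As $h_T$ is bounded from below, $st\ll\|h_T-h_{\tilde T}\|_1$. The result follows from Le Cam's two-point argument. \qed

\subsection{Proof of Corollary \ref{cor}}

On each branch, the derivatives of the maps of $\T$ lie in $[1,1/\kappa]$ and are uniformly $\kappa$-H\"older. Comparing them with difference quotients, we get $\|\hat T_n'-T'\|_\infty\ll\|\hat T_n-T\|_\infty^{\kappa/2}$. Therefore
$$
|\Lambda(\hat T_n)-\Lambda(T)|\ll\|\hat T_n-T\|_\infty^{\kappa/2}+\|\hat h_n-h_T\|_1 ,
$$
and Item 1 follows. Every map of $\T$ satisfies $T(x)-x\ge\kappa x^2/2$ on $[0,1/2)$. For large $n$ this gives $|\hat\alpha_n-\alpha|\ll t^{-2}\|\hat T_n-T\|_\infty+t^\kappa$, which proves Item 2. \qed

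\section{Expansion and thinning along the orbits}\label{proofstab}

The proof of Proposition \ref{stab} has three steps. We first write $f(X_0)$ as a function of ${\bf u}(X)$. We then approximate this function by a combination of the $B_S$'s. Finally, we compare two maps. Until $\eta,\ell,\varepsilon$ are fixed, the implicit constants do not depend on them.

\subsection{An exact expansion}

Fix $T\in\T$ and let $p_b(y)=u(\psi_b(y),y)$. By \eqref{u}, we have $0\le p_0(y)\le\eta y^2$, $1-\eta\le p_1\le1$ and $|p_b'|\le\eta$. For a Lipschitz function $f$ on $[0,1]$, define
$$
\Delta f=\frac{f\circ\psi_1-f\circ\psi_0}{p_1-p_0},\qquad A_0f=f\circ\psi_0-p_0\Delta f,\qquad A_1f=A_0f+\Delta f=f\circ\psi_1+(1-p_1)\Delta f .
$$
We call $z\in[0,1]^{\mathbb N}$ a $T$-orbit if, for each $i$, $z_i=\psi_b(z_{i+1})$ for some $b\in\{0,1\}$. Along a $T$-orbit,
\begin{equation}\label{onestep}
f(z_i)=A_0f(z_{i+1})+u_i(z)\,\Delta f(z_{i+1}).
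\end{equation}
With $M=4/(\kappa(1-\gamma))$ and $\theta=1-\kappa/4$, consider the seminorms
$$
V(f)=\int_0^1|f'(y)|\,dy,\qquad N(f)=\int_0^1|f'(y)|y^{-\gamma}dy,\qquad\|f\|=N(f)+M\Lip(f).
$$
Note that $V(f)\le\|f\|\ll\Lip(f)$, because $\gamma<1$.

\begin{Lemma}\label{drift}
If $\eta$ is small enough, then $\|A_1f\|\le\theta\|f\|$, and $\|A_bf\|\le\|f\|-c_0V(f)$ for $b=0,1$.
\end{Lemma}

\begin{proof}
Let $\bar f=f\circ\psi_1-f\circ\psi_0$. Then $|\bar f|\le V(f)$, $V(\bar f)\le V(f)$ and $\Lip(\bar f)\le2\Lip(f)$. We have $A_0f=f\circ\psi_0-e_0\bar f$ and $A_1f=f\circ\psi_1+e_1\bar f$, where $0\le e_0(y)\le2\eta y^2$, $0\le e_1\le2\eta$ and $|e_b'|\le4\eta$.

Let $\eta\le\kappa/16$. Then $\Lip(A_1f)\le(1-\kappa/2)\Lip(f)$, and consequently
$$
\|A_1f\|\le\Big(\frac1{1-\gamma}+M(1-\kappa/2)\Big)\Lip(f)=\theta M\Lip(f)\le\theta\|f\|\le\|f\|-c_0V(f).
$$
For $A_0$, we have
$$
|(A_0f)'(y)|\le(1-\kappa y^\gamma+4\eta y^2)\Lip(f)+4\eta V(f)\le\Lip(f)+4\eta V(f).
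$$
By Item 1 of Lemma \ref{basic},
$$
N(f\circ\psi_0)\le\int_0^{1/2}|f'(x)|(x^{-\gamma}-2c_0)\,dx\le N(f)-2c_0V(f).
$$
Finally, $N(e_0\bar f)\le(2+4/(1-\gamma))\eta V(f)$. Summing these bounds gives the result for small $\eta$.
\end{proof}

For $b\in\{0,1\}^{\mathbb N}$, let $f_k=A_{b_{k-1}}\cdots A_{b_0}f$. By Lemma \ref{drift},
\begin{equation}\label{summable}
\sum_{k\ge0}V(f_k)\le\|f\|/c_0 .
\end{equation}
Moreover $|f_{k+1}(y)-f_k(y')|\le2V(f_k)$ for all $y,y'$. Hence $f_k$ converges uniformly to a constant $\Psi_f(b)$. For $v\in[0,1]^{\mathbb N}$, let $\Phi_f(v)$ be the expectation of $\Psi_f(b)$ when the $b_i$'s are independent Bernoulli variables with parameters $v_i$. The map $f\mapsto\Phi_f$ is linear and, with $v^{(i)}=(v_i,v_{i+1},\ldots)$,
\begin{equation}\label{Phi}
|\Phi_f(v)-f(0)|\ll\|f\|,\qquad\Phi_f(v)=\Phi_{A_0f}(v^{(1)})+v_0\Phi_{\Delta f}(v^{(1)}).
\end{equation}

\begin{Lemma}\label{exact}
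If $\eta$ is small enough, then, for any $T$-orbit $z$ and any $v\in[0,1]^{\mathbb N}$,
$$
|\Phi_f(v)-f(z_0)|\le\frac{2\|f\|}{c_0}\sup_i|v_i-u_i(z)| .
$$
In particular, $\Phi_f({\bf u}(z))=f(z_0)$.
\end{Lemma}

\begin{proof}
By \eqref{onestep} applied to $f_k$,
$$
\E\big(f_{k+1}(z_{k+1})\mid b_0,\ldots,b_{k-1}\big)-f_k(z_k)=(v_k-u_k(z))\,\Delta f_k(z_{k+1}),
$$
and $|\Delta f_k|\le2V(f_k)$. Sum over $k$, and use \eqref{summable} and dominated convergence.
\end{proof}

\subsection{The effect of the thinning}

Set
$$
q_0(g)=\begin{cases}\theta&\text{if }g\le\ell,\\2/\lambda_g&\text{if }g>\ell,\end{cases}\qquad\qquad q(g)=q_0(g)(2g)^\varepsilon .
$$
Note that $\theta\le q_0(g)\le2g$ and $\lambda_gq_0(g)\le2$. For $g\le\ell$, the operator $A_0+\lambda_g^{-1}\Delta$ is $A_1$. In general, it equals $(1-\lambda_g^{-1})A_0+\lambda_g^{-1}A_1$. By Lemma \ref{drift},
\begin{equation}\label{ampli}
\|A_0f+\lambda_g^{-1}\Delta f\|\le q_0(g)\|f\| .
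\end{equation}
The next lemma, which is the key estimate, shows that the factor $q$ is a contraction on average.

For a map $T\in\T$, let $\bar u(x)=u(x,T(x))$. Suppose that $X_0$ has density $r$, and run the marking procedure on ${\bf u}(X)$, without stopping. Let $\K_gr$ be the density of $X_g$ on the event $\{g_1=g\}$. Thus $\K_gr$ is obtained from $r$ by applying successively $L((1-\lambda_i\bar u)\,\cdot)$ for $i=1,\ldots,g-1$, and then $L(\lambda_g\bar u\,\cdot)$. Let $\K=\sum_{g\ge1}q(g)\K_g$.

\begin{Lemma}\label{key}
There exist $\varepsilon$, $\ell$, $\eta_0>0$ and $\theta_1<1$, depending only on $(\gamma,\kappa)$, such that, if $\eta\le\eta_0$, then $\int\K^mr\le\theta_1^m\int r$ for all $T\in\T$, $r\in\C$ and $m\ge1$.
\end{Lemma}

\begin{proof}
The operator $\K$ is positive. It is therefore enough to show that, for every probability density $r\in\C$, the function $\K r$ is dominated by an element of $\C$ of integral at most $\theta_1$.

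Let $\lambda_i'=(1-\eta)\lambda_i$ and $U_i=L_0+(1-\lambda_i')L_1$. Put $r_0=r$ and, for $g\ge1$,
$$
w_g=U_{g-1}\cdots U_1r,\qquad r_g=L_1w_g .
$$
By \eqref{u},
\begin{equation}\label{split}
\K_gr\le\lambda_gr_g+\eta\lambda_gL_0(x^2w_g).
\end{equation}
The first term accounts for a mark at a burst, and the second for a mark elsewhere. By Item 3 of Lemma \ref{basic}, $r_g\in\C$.

\emph{Marks at bursts.} Select each burst $i-1$ independently with probability $\lambda_i'$, and let $\tau-1$ be the first selected burst. Then $\p(\tau=g)=\lambda_g'\int r_g$. We have $\lambda_i'\ge\lambda_g/2$ for $i\le g$, and $g\lambda_g\ge\sqrt g$. So Lemma \ref{bursts} gives
$$
\p(\tau>g)\le\E(1-\lambda_g/2)^{N_g}\ll g^{-p/2}.
$$
Since $p>1$, it follows that
\begin{equation}\label{moment}
\E\,\tau^{1/2+\varepsilon}\ll1\qquad\text{for }\varepsilon\le\min(1,p-1)/4,
\end{equation}
uniformly in $\ell$ and $\eta$. The function $\sum_gq(g)\lambda_gr_g$ belongs to $\C$, and its integral is $\E q(\tau)/(1-\eta)$. By \eqref{moment} and Jensen's inequality, there is a constant $C_2=C_2(\gamma,\kappa)$ such that
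$$
\E q(\tau)\le\theta\,\E(2\tau)^\varepsilon+4\ell^{-1/2}\E\,\tau^{1/2+\varepsilon}\le\theta C_2^\varepsilon+C_2\ell^{-1/2}.
$$

\emph{Other marks.} Splitting $w_g$ according to the last occurrence of $L_1$, we get $w_g\le\sum_{s+j=g-1}L_0^jr_s$. If $s+j=g-1$, then $\lambda_gq(g)\le4(s+1)^\varepsilon(j+1)$. Hence
$$
\sum_gq(g)\lambda_gL_0(x^2w_g)\le4\Big(\sum_{s\ge0}(s+1)^\varepsilon\|r_s\|_\infty\Big)L_0\Big(x^2\sum_{j\ge0}(j+1)(\psi_0^j)'(x)\Big).
$$
The last factor is $\ll1$ by Item 2 of Lemma \ref{basic}. Since $r_s\in\C$, the sum over $s$ is $\ll1+\E((\tau+1)^\varepsilon/\lambda_\tau')$, which is $\ll1$ by \eqref{moment}. The second terms in \eqref{split} thus contribute to $\K r$ at most a constant function $C_3\eta$, with $C_3=C_3(\gamma,\kappa)$.

Constants belong to $\C$. Altogether, $\K r$ is dominated by an element of $\C$ of integral at most
$$
(1-\eta)^{-1}(\theta C_2^\varepsilon+C_2\ell^{-1/2})+C_3\eta .
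$$
This is less than $1$ if we choose $\varepsilon$ small, then $\ell$ large, and then $\eta_0$ small.
\end{proof}

We now fix $\varepsilon$ and $\ell$ as in Lemma \ref{key}. We fix $\eta\le\eta_0$ so small that Lemmas \ref{drift} and \ref{exact} hold, and that $2\eta\|f\|/c_0\le1/4$ whenever $\Lip(f)\le1$. Let $c_1=(\varepsilon/2)\min(a-1,1/2)$.

\begin{Proposition}\label{approx}
Let $\Phi_f$ be built from $T\in\T$, with $\Lip(f)\le1$ and $f(0)=0$. For each $Q\ge2$, there is a function $\Phi_f^Q=\sum_{S\in\mathcal S_Q}c_SB_S$, with $|c_S|\ll Q^4$, such that
$$
\sup_{\tilde T\in\T}\E_{\tilde T}\big|\Phi_f({\bf u}(X))-\Phi_f^Q({\bf u}(X))\big|\ll Q^{-c_1}.
$$
\end{Proposition}

\begin{proof}
Run the marking procedure on $v$, and let $f^0=f$. If the site $i$ is not marked, let $f^{i+1}=A_0f^i$. If it is marked and has age $g$, let $f^{i+1}=A_0f^i+\lambda_g^{-1}\Delta f^i$. By \eqref{Phi} and linearity, $\Phi_{f^i}(v^{(i)})$ is a martingale. Since $\zeta$ is a bounded stopping time, $\Phi_f(v)=\E\,\Phi_{f^\zeta}(v^{(\zeta)})$.

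The function $f^\zeta$ depends only on the set $S$ of marks, and not on $v$. We set $c_S=f^\zeta(0)$. By \eqref{Phi},
\begin{equation}\label{err}
|\Phi_f(v)-\Phi_f^Q(v)|\ll\E\|f^\zeta\| .
\end{equation}
By Lemma \ref{drift} and \eqref{ampli}, $\|f^i\|\le\|f\|\prod q_0(g_j)$, the product being over the marks placed before $i$. By \eqref{count}, this gives $\|f^i\|\ll Q^2$ for $i\le\zeta$. Since $|f^{i+1}(0)-f^i(0)|\ll\sqrt Q\,\|f^i\|$ for $i<\zeta$, we get $|c_S|\ll Q^4$.

Take now $v={\bf u}(X)$, where $X$ is a stationary orbit of $\tilde T$. From here on, $\bar u$, $L$, $h$ and $\K$ refer to $\tilde T$. By Lemma \ref{bursts}, the probability that none of the first $k_0$ sites is marked is
$$
\ll k_0^{-p/2}+k_0^{1-a}\ll Q^{-c_1}.
$$
On this event, $\|f^\zeta\|\ll1$. The same estimate, shifted in time, shows that the unstopped procedure places infinitely many marks almost surely.

On the complementary event, let $m\ge1$ be the number of marks placed before stopping. The stopping rule implies $(2g_2)\cdots(2g_{m+1})>Q$. As $q_0\ge\theta$, we infer that
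$$
\|f^\zeta\|\ll Q^{-\varepsilon}q_0(g_1){\bf 1}_{g_1\le k_0}\sum_{m\ge1}q(g_2)\cdots q(g_{m+1}).
$$
Given $X$, the first mark is at the site $t$ with probability at most $\lambda_{t+1}\bar u(X_t)$, and $\lambda_{t+1}q_0(t+1)\le2$. After this mark the procedure starts afresh from $X_{t+1}$. By stationarity, the expectation of the right-hand side is therefore at most
$$
2k_0Q^{-\varepsilon}\sum_{m\ge1}\int\K^m\big(L(\bar uh)\big).
$$
Now $L(\bar uh)\le L_1h+L_0(x^2h)\ll1$, by Item 4 of Lemma \ref{basic}. Lemma \ref{key}, applied to a constant function, shows that the last display is $\ll Q^{-\varepsilon/2}$. In view of \eqref{err}, the proof is complete.
\end{proof}

\subsection{Proof of Proposition \ref{stab}}

Take $\beta=c_1/8$ and $c=c_1^2/8$. Let $T,\tilde T\in\T$, write $d=d_Q(T,\tilde T)$, and build the functions $\Phi_f$ from $T$.

For $x\in[0,1]$ with itinerary $\omega$ under $\tilde T$, let $H(x)$ be the unique point of $\bigcap_k\psi_{\omega_0}\circ\cdots\circ\psi_{\omega_k}([0,1])$. The map $H$ is non-decreasing, because all the branches are increasing. It satisfies $H\circ\tilde\psi_b=\psi_b\circ H$ on $[0,1)$. Let
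$$
\delta=\sup_x|H(x)-x| .
$$
Since $\psi_b$ is $1$-Lipschitz, $\|\tilde\psi_b-\psi_b\|_\infty\le2\delta$. Consequently
\begin{equation}\label{mapdelta}
\|T-\tilde T\|_\infty\le2\delta/\kappa .
\end{equation}

If $X_i=\tilde T^i(X_0)$, then $z_i=H(X_i)$ defines a $T$-orbit. The pairs $(X_i,X_{i+1})$ and $(z_i,z_{i+1})$ both lie in the convex set $R_{\omega_i}$, so that $|u_i(X)-u_i(z)|\le\eta\delta$ by \eqref{u}. By Lemma \ref{exact} and the choice of $\eta$, for any $f$ with $\Lip(f)\le1$,
\begin{equation}\label{trans}
|\Phi_f({\bf u}(X))-f(H(X_0))|\le\delta/4\qquad\text{along the orbits of }\tilde T .
\end{equation}

Consider $G(x)=x_0-\Phi_{\rm id}({\bf u}(x))$. This function is bounded by \eqref{Phi}, and it vanishes along the orbits of $T$ by Lemma \ref{exact}. There is a point where $|H(x)-x|\ge3\delta/4$. Since $H$ is monotone, we have $|H(x)-x|\ge\delta/2$ on an interval of length $\delta/4$ ending or starting at this point. By \eqref{trans}, and since $h_{\tilde T}$ is bounded from below,
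\begin{equation}\label{below}
\delta^3\ll\E_{\tilde T}G(X)^2 .
\end{equation}

Let $G_1(x)=x_0-\Phi_{\rm id}^{Q_1}({\bf u}(x))$ and $G_2(x)=x_0-\Phi_{\rm id}^{Q}({\bf u}(x))$. Two levels of truncation are used because Proposition \ref{approx} gives only an ${\mathbb L}^1$ bound. Recall that the $B_S$'s are non-negative and sum to $1$. Hence $|G_1|\ll Q_1^4$, and $G_1G_2$ is a linear combination of the elements of $\F_Q$ with coefficients $\ll Q^8$. Write
$$
G^2=G(G-G_1)+G_1(G-G_2)+G_1G_2 .
$$
By Proposition \ref{approx},
$$
\E_{\tilde T}G(X)^2\ll Q_1^{-c_1}+Q_1^4Q^{-c_1}+Q^8d+|\E_T(G_1G_2)(X)| .
$$
Under $\E_T$ we have $G_2=G_2-G$, so the last term is also $\ll Q_1^4Q^{-c_1}$. With \eqref{below} and our choice of $\beta$ and $c$, we obtain
\begin{equation}\label{delta}
\delta^3\ll Q^{-c}+Q^8d .
\end{equation}

Finally, let $\Lip(f)\le1$ and $f(0)=0$. By Lemma \ref{exact}, $\mu_T(f)=\E_T\Phi_f({\bf u}(X))$. By \eqref{trans}, $|\mu_{\tilde T}(f)-\E_{\tilde T}\Phi_f({\bf u}(X))|\le2\delta$. Replacing $\Phi_f$ by $\Phi_f^Q$ in both expectations and taking the supremum over $f$, we get
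$$
W_1(\mu_T,\mu_{\tilde T})\ll\delta+Q^{-c_1}+Q^4d .
$$
If $Q^8d\le1$, this bound, \eqref{mapdelta} and \eqref{delta} give Proposition \ref{stab}. If $Q^8d>1$, there is nothing to prove. \qed

\end{document}
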